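# Dévissage, localization and comparison without pushouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell and Zakharevich proved dévissage and localization theorems for ACGW-categories under several technical hypotheses, and compared two models of the K-theory of varieties. We prove dévissage and localization, under Quillen's original hypotheses alone, for every Puppe-exact category with direct sums. This class contains all ACGW-categories. We extend the comparison theorem from varieties to every such category with distributive subobject lattices. Finally, we show that the K-theory of any category in the class is an extension of the K-theory of an assembler by that of an abelian category.

## 1. Introduction

### 1.1. Previous results

Quillen proved dévissage and localization for abelian categories [Q, §5]. Campbell and Zakharevich [CZ] proved three non-additive theorems.

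* **Dévissage** [CZ, 6.2] holds for a subcategory of a pre-ACGW-category, provided that the inclusion creates restricted pushouts.
* **Localization** [CZ, 8.6] holds for ACGW-categories, in which all restricted pushouts exist, under three further hypotheses (W), (E) and (CGW). The last assumes that the quotient is a CGW-category at all.
* **Comparison** [CZ, 9.1] identifies the Waldhausen-style and assembler K-theories of varieties over a field, by induction on dimension. The authors state that they expect a more general theorem.

Coley and Weibel [CW] observed that (E) is unnecessary, and obtained localization for "adherent" regular categories, such as sets with a monoid action. Sarazola and Shapiro [SS] proved a fibre sequence $K(\mathcal A)\to K(\mathcal C)\to K(\mathcal C,\mathcal A)$ under pushout axioms. Its third term is defined by weak equivalences rather than by a quotient category. Their setting includes non-abelian exact categories, which ours does not. Kuijper [K] compared many assemblers with squares categories, including those of polytopes and definable sets. For categories whose exact sequences split, comparisons with group completion appear in [ELY] and [SS].

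### 1.2. Results

All categories are essentially small. A category $\mathcal C$ is **Puppe-exact** if it has a zero object, kernels and cokernels, and every morphism is a cokernel followed by a kernel. No additivity is assumed. The subobjects of an object $X$ form a bounded modular lattice $\operatorname{Sub}X$. If all these lattices are distributive, we call $\mathcal C$ **distributive**.

Monomorphisms $A\to X\leftarrow B$ are *disjoint* if $A\wedge B=0$. We say that $\mathcal C$ **has direct sums** if, for all $A$ and $B$, there is a disjoint pair $A\to A\oplus B\leftarrow B$ from which every disjoint pair $A\to X\leftarrow B$ arises by a unique monomorphism $A\oplus B\to X$. This need not be a product or a coproduct.

Examples include:

* abelian categories;
* all ACGW-categories (Proposition 2.2);
* noetherian pointed sets with a monoid action, with the equivariant maps that are injective away from the preimage of the base point;
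* varieties over any noetherian base, where a morphism $X\to Y$ is a closed immersion into $Y$ of an open subset of $X$.

In the last example, subobjects are reduced closed subschemes, quotients are their complements, and $\oplus$ is disjoint union. The last two examples are distributive.

Put $K(\mathcal C)=\Omega BQ\mathcal C$. When direct sums exist, they make this a connective spectrum.

**Theorem A (dévissage).** *Let $\mathcal C$ be Puppe-exact, and let $\mathcal A$ be a nonempty full subcategory closed under subobjects and quotients. Suppose that:*

1. *if $X$ has complementary subobjects lying in $\mathcal A$, then $X\in\mathcal A$;*
2. *every object has a finite filtration with successive quotients in $\mathcal A$.*

*Then $Q\mathcal A\to Q\mathcal C$ is a homotopy equivalence.*

When direct sums exist, condition 1 just says that $\mathcal A$ is closed under $\oplus$.

A *Serre subcategory* is a nonempty full subcategory $\mathcal A$ closed under subobjects, quotients and extensions. Let $\mathcal C/\mathcal A$ be the localization of $\mathcal C$ at the morphisms with kernel and cokernel in $\mathcal A$.

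**Theorem B (localization).** *Let $\mathcal C$ be Puppe-exact with direct sums, and let $\mathcal A$ be any Serre subcategory. Then $\mathcal C/\mathcal A$ is Puppe-exact with direct sums, and*
$$K(\mathcal A)\to K(\mathcal C)\to K(\mathcal C/\mathcal A)$$
*is a fibre sequence of spectra.*

**Corollary.** *In the localization theorem [CZ, 8.6], hypothesis (CGW) always holds, and (W) and (E) can both be deleted. The pushout axiom (PP) can be replaced by the existence of restricted pushouts of m-morphisms over $\varnothing$.*

The remaining hypothesis cannot simply be dropped: localization fails for pre-ACGW-categories (Example 7.2).

**Theorem C (comparison).** *Let $\mathcal C$ be a distributive Puppe-exact category with direct sums, and let $\operatorname{Asm}(\mathcal C)$ be its assembler of locally closed immersions (§5). There is an equivalence of spectra $K(\mathcal C)\simeq K(\operatorname{Asm}(\mathcal C))$.*

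For varieties, $\operatorname{Asm}(\mathcal C)$ is Zakharevich's assembler, so this recovers [CZ, 9.1]. The theorem needs no dimension function, chain condition or splitting of exact sequences.

**Theorem D (structure).** *Let $\mathcal C$ be Puppe-exact with direct sums. There is a canonical full abelian subcategory $\mathcal L$, generating a Serre subcategory $\overline{\mathcal L}$, such that $\mathcal C/\overline{\mathcal L}$ is distributive and there is a fibre sequence*
$$K(\mathcal L)\to K(\mathcal C)\to K\big(\operatorname{Asm}(\mathcal C/\overline{\mathcal L})\big).$$

## 2. Preliminaries

We use the standard calculus of subobjects in a Puppe-exact category [Gr]. It includes direct and inverse images, the identification $\operatorname{Sub}(b/a)=[a,b]$, and the Noether isomorphisms $x/(x\wedge y)\cong(x\vee y)/y$. Exact functors, meaning those that preserve kernels and cokernels, preserve all of this structure.

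A morphism $X'\to X$ in $Q\mathcal C$ is an interval $[a,b]$ of $\operatorname{Sub}X$ together with an isomorphism $X'\cong b/a$. Thus $Q\mathcal C/X$ is equivalent to the poset $\operatorname{Int}(\operatorname{Sub}X)$ of intervals, ordered by inclusion.

We use the following facts from [Q, §1].

* Natural transformations give homotopies. Filtered and cofiltered categories are contractible. Homotopy groups commute with filtered colimits of categories.
* (Quillen's Theorem A.) A functor $f$ is a homotopy equivalence if all comma categories $f/Y$ are contractible, or if it is cofibred with contractible fibres.
* (Quillen's Theorem B.) If all transition functors between the categories $Y\backslash f$ are homotopy equivalences, these categories are the homotopy fibres of $f$. The same holds for the fibres of a cofibred functor.

**Lemma 2.1.** *Suppose that $\mathcal C$ has direct sums.*

(a) *The summands of $A\oplus B$ are complementary. If $x,y$ are complementary subobjects of $X$, then $x\oplus y\to X$ is an isomorphism.*

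(b) *Morphisms $f:A\to Y$ and $g:B\to Y$ with disjoint images extend uniquely to $A\oplus B$. The extension has kernel $\ker f\vee\ker g$.*

(c) *The operation $\oplus$ is an exact functor $\mathcal C\times\mathcal C\to\mathcal C$ and a symmetric monoidal structure with unit $0$. Exact functors preserve it.*

*Proof.* (a) The universal property gives a monomorphism $A\oplus B\to A\vee B$. Its composite with the inclusion into $A\oplus B$ is the identity, by uniqueness. For the second claim, the monomorphism $x\oplus y\to X$ has image $x\vee y=X$.

(b) Put $A_0=\ker f$ and $B_0=\ker g$. Modularity gives
$$(A\vee B_0)\wedge(A_0\vee B)=A_0\vee B_0,\qquad A\wedge(A_0\vee B_0)=A_0,$$
and similarly for $B$. By (a),
$$(A\oplus B)/(A_0\vee B_0)=A/A_0\oplus B/B_0.\tag{2.1}$$
The universal property now gives an extension.

Let $k$ be the kernel of any extension. The subobject $(A\vee k)\wedge B$ maps into $\operatorname{im}f\wedge\operatorname{im}g=0$, so it equals $B_0$. By modularity, $A\vee k=A\vee B_0$, and hence $k=k\wedge(A\vee B_0)=A_0\vee B_0$. So the extension induces a monomorphism out of (2.1), and this monomorphism is unique.

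(c) Part (b) defines $f\oplus g$, and (a) gives the associativity, symmetry and unit isomorphisms. Functoriality, naturality and coherence can be checked on the summands, by (b). Exactness follows from (b) and (2.1). The last claim follows from (a). ∎

Thus $BQ\mathcal C$ is a connected $E_\infty$-space, which defines the spectrum $K(\mathcal C)$.

In the next proposition we use the conventions of [CZ], spelled out in [SS]. Isomorphisms are shared between the m- and e-morphisms. Squares are determined by their boundaries. The functors $c$ and $k$ leave the codomain side of a square unchanged.

**Proposition 2.2.** *Every pre-ACGW-category is the double category of monomorphisms and reversed epimorphisms of a Puppe-exact category $\mathcal C$, with the same Q-construction. If restricted pushouts of m-morphisms over $\varnothing$ exist, then $\mathcal C$ has direct sums.*

*Proof.* Define a morphism $X\to Y$ to be an isomorphism class of spans consisting of an e-morphism $I\to X$ and an m-morphism $I\to Y$.

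By Axiom (U), $c$ is an equivalence from pseudo-commutative squares to pullback squares of e-morphisms. Hence an m-morphism $m:I\to Y$ and an e-morphism $e:J\to Y$ complete to a pseudo-commutative square, uniquely up to unique isomorphism. Its fourth corner is
$$(I\times_YJ^k)^{c/I}\cong(I^c\times_YJ)^{k/J}.\tag{2.2}$$
Compose spans using these squares. Composition is associative because the squares paste and are unique.

By (Z) and (M), every m- or e-morphism into $\varnothing$ is invertible. So $\varnothing$ is a zero object, and a span is zero exactly when its middle term is isomorphic to $\varnothing$. By (M), m-morphisms are monic in $\mathcal C$ and reversed e-morphisms are epic.

The object (2.2) is zero if and only if $m$ factors through $k(e)$, and also if and only if $e$ factors through $c(m)$. It follows that the kernel of a span is $k$ of its e-leg, and its cokernel is $c$ of its m-leg. Since $c$ and $k$ are mutually inverse, every span is a cokernel followed by a kernel. So $\mathcal C$ is Puppe-exact, with the stated monomorphisms and epimorphisms.

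By the definition of composition, the pseudo-commutative squares are the commutative ones. The distinguished squares are those that induce an isomorphism on cokernels, that is, the bicartesian ones. Hence the Q-constructions agree. Finally, a restricted pushout over $\varnothing$ [CZ, 5.3] is by definition a direct sum. ∎

**Remark 2.3.** Avoiding pushouts matters even for varieties. The curves $V(xy)$ and $V(y(y-x^2))$ are not isomorphic, but each is a union of two affine lines whose reduced intersection is a point. A restricted pushout of $\mathbb A^1\leftarrow\mathrm{pt}\to\mathbb A^1$, taken among closed immersions of reduced schemes, would be isomorphic to both. So Axioms (S) and (PP) of [CZ], read literally, fail for reduced schemes. Our theorems use neither axiom.

## 3. Dévissage

For $x\ne0$ in a finite lattice, let $x_*$ be the meet of the lower covers of $x$.

**Lemma 3.1.** *Let $D$ be a finite lattice. Let $F\subseteq\operatorname{Int}D$ be closed under subintervals, and suppose that it contains $[0,0]$ and every $[x_*,x]$. Then $F$ is contractible.*

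*Proof.* Let $\Delta$ be the simplicial complex of chains $x_0<\dots<x_n$ with $[x_0,x_n]\in F$. The nerve of $F$ is its edgewise subdivision, so $|F|\cong|\Delta|$ [Se, Appendix 1].

Build $\Delta$ by adding vertices along a linear extension of $D$, starting from $0$. When $x\ne0$ is added, its link is the order complex of $\{y<x:[y,x]\in F\}$. For $y$ in this poset we have $y\vee x_*<x$, because $y$ and $x_*$ lie below a common lower cover of $x$. The inequalities $y\le y\vee x_*\ge x_*$ therefore contract the link. So no step changes the homotopy type. ∎

We need two classical facts.

* *Birkhoff's theorem* [Bi, Ch. III]: two finite chains in a modular lattice generate a finite distributive sublattice.
* *The carrier lemma* [Bj, 10.1]: suppose that contractible subcomplexes $C(\sigma)$ of a target are assigned monotonically to the simplices $\sigma$ of a complex. Then any two maps sending each $\sigma$ into $C(\sigma)$ are homotopic.

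The sublattices in Birkhoff's theorem will play the role of apartments in a building.

*Proof of Theorem A.* By Quillen's Theorem A, it suffices to show that for each $X$ the poset
$$F=\{[a,b]\in\operatorname{Int}(\operatorname{Sub}X): b/a\in\mathcal A\}$$
is contractible. Fix a chain $0=c_0\le\dots\le c_n=X$ with successive quotients in $\mathcal A$.

*Claim: if $D\subseteq\operatorname{Sub}X$ is a finite sublattice containing the $c_i$, then $F_D=F\cap\operatorname{Int}D$ is contractible.*

Let $x$ cover $y$ in $D$. The chain $y\vee(x\wedge c_i)$ runs from $y$ to $x$ in $D$. So for some $i$ we have $x\wedge c_{i-1}\le y$ and $y\vee(x\wedge c_i)=x$. Then $x/y$ is a quotient of $(x\wedge c_i)/(x\wedge c_{i-1})$, which embeds in $c_i/c_{i-1}$. Hence $x/y\in\mathcal A$.

Next let $z\le x$ in $D$ satisfy $x/z\in\mathcal A$ and $z\not\le y$. Then $z\vee y=x$. So $x/(z\wedge y)$ has the complementary subobjects $z/(z\wedge y)\cong x/y$ and $y/(z\wedge y)\cong x/z$, and it lies in $\mathcal A$ by condition 1. Intersecting the lower covers of $x$ one at a time gives $x/x_*\in\mathcal A$. Lemma 3.1 proves the claim.

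A simplex $\sigma$ of $|F|$ is a nested family of intervals, so its endpoints form a chain. Let $D(\sigma)$ be the sublattice generated by this chain and the $c_i$. It is finite by Birkhoff's theorem. The contractible complexes $|F_{D(\sigma)}|$ increase with $\sigma$, and each contains both $\sigma$ and the vertex $[0,0]$. By the carrier lemma, the identity of $|F|$ is homotopic to a constant map. ∎

Theorem A contains [CZ, 6.2]. Indeed, by Axiom (S), an object with complementary subobjects $x,y$ is a restricted pushout of e-morphisms $x\leftarrow\varnothing\to y$. So creation of restricted pushouts implies condition 1.

## 4. Localization

In this section $\mathcal C$ has direct sums, $\mathcal A$ is a Serre subcategory, and $s:\mathcal C\to\mathcal C/\mathcal A$ is the localization functor. Objects of $\mathcal A$ are called *small*. A subobject $X'\le X$ is *cosmall* if $X/X'$ is small. An *$\mathcal A$-isomorphism* is a morphism with small kernel and cokernel. Small subobjects are closed under finite joins, and cosmall subobjects under finite meets.

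### 4.1. The quotient category

The quotient is due to Gabriel in the abelian case and to Grandis in the Puppe-exact case; see [CJMR]. We include a proof because we need formula (4.1) and the statement about sums.

**Proposition 4.1.** *We have*
$$\operatorname{Hom}(sX,sY)=\operatorname*{colim}_{X'\text{ cosmall},\ Y'\text{ small}}\operatorname{Hom}(X',Y/Y').\tag{4.1}$$
*The category $\mathcal C/\mathcal A$ is Puppe-exact with direct sums, and $s$ is exact. Moreover, $sX=0$ exactly when $X$ is small, $sf$ is invertible exactly when $f$ is an $\mathcal A$-isomorphism, and $\operatorname{Sub}X\to\operatorname{Sub}sX$ is surjective.*

*Proof.* *Morphisms.* Cosmall inclusions are monic and are stable under composition and inverse image. So they admit a calculus of right fractions [GZ]. The resulting localization $\mathcal C_1$ has morphism sets $\operatorname{colim}_{X'}\operatorname{Hom}(X',Y)$.

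Now consider, in $\mathcal C_1$, the projections $t:X\to X/K$ with $K$ small. They are closed under composition. They are epic, since $t$ maps a cosmall subobject onto a cosmall subobject. They satisfy the Ore condition, since $f:X'\to Y$ induces
$$t(X')=X'/(X'\wedge K)\to Y/f(X'\wedge K).$$
So they admit a calculus of left fractions, and inverting them gives (4.1).

*Exactness.* By (4.1), $0$ remains a zero object, and $sf=0$ exactly when $\operatorname{im}f$ is small.

If $m:Y\to Z$ is monic and $Z'\le Z$ is small, then $m^{-1}Z'$ is small and $Y/m^{-1}Z'\to Z/Z'$ is monic. By (4.1), $s$ therefore preserves monomorphisms.

Let $f:Y\to Z$, and suppose that $g:X'\to Y/Y'$ represents a morphism killed by $sf$. The composite $X'\to Z/f(Y')$ has small image, so we may shrink $X'$ to its kernel. Then $g$ lands in
$$(\ker f\vee Y')/Y'\cong\ker f/(\ker f\wedge Y').$$
Thus $s$ preserves kernels. The localization is self-dual, so $s$ also preserves cokernels.

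Every morphism of $\mathcal C/\mathcal A$ is some $sf$ composed with isomorphisms. Hence $\mathcal C/\mathcal A$ is Puppe-exact, and the last sentence of the proposition follows.

*Sums.* Represent disjoint monomorphisms $sA\to sY\leftarrow sB$ by maps $A'\to Y/Y'\leftarrow B'$. The meet of their images is small, and after enlarging $Y'$ it is zero. Lemma 2.1(b) then gives a map $A'\oplus B'\to Y/Y'$ with small kernel. This represents the required monomorphism $s(A\oplus B)\to sY$.

Every cosmall subobject of $A\oplus B$ contains some cosmall $A'\oplus B'$. So any two extensions can be represented by maps $A'\oplus B'\to Y/Y'$ that agree on both summands and send them to disjoint images. These maps are equal by Lemma 2.1(b). ∎

### 4.2. Proof of Theorem B

We use Quillen's auxiliary categories from [Q, §5]. Steps 1 and 5 follow his argument. Steps 2–4 replace the parts of it that require pushouts or filteredness.

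Fix $V\in\mathcal C$, and write $V$ also for $sV$. Define the following categories.

* $\mathcal F_V\subseteq V\backslash Qs$ is the full subcategory of pairs $(M,u:V\to sM)$ with $u$ invertible. Its morphisms are given by intervals $[a,b]$ with $a$ small and $b$ cosmall. Note that $\mathcal F_0=Q\mathcal A$.
* $\mathcal I_V$ has objects $(N,\phi:V\cong sN)$. Its morphisms are the morphisms of $\mathcal C$ compatible with the maps $\phi$.
* For $N\in\mathcal C$, the category $\mathcal E_N$ has as objects the $\mathcal A$-isomorphisms $h:M\to N$. A morphism $(M',h')\to(M,h)$ is a Q-morphism $M'\cong b/a$ such that $h|_b$ is the composite $b\twoheadrightarrow M'\xrightarrow{h'}N$.

**Step 1. The inclusion $\mathcal F_V\to V\backslash Qs$ is a homotopy equivalence.**

Let $u:V\to sM$ have interval $[\alpha,\beta]$. The comma category over $(M,u)$ is equivalent to the poset of intervals $[a,b]$ of $\operatorname{Sub}M$ with $sa=\alpha$ and $sb=\beta$. This poset is nonempty: lift $\alpha$ and $\beta$ to $a$ and $b$, and replace $b$ by $a\vee b$. It is directed, with upper bounds $[a\wedge a',b\vee b']$. So it is contractible.

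**Step 2. The functor $\tau_N:Q\mathcal A\to\mathcal E_N$, $A\mapsto(A\oplus N\to N)$, is a homotopy equivalence. So is $g_*:\mathcal E_N\to\mathcal E_{N'}$ for every $\mathcal A$-isomorphism $g:N\to N'$.**

Let $J$ be the poset of cosmall subobjects of $N$. It has a greatest element. Define
$$j:Q\mathcal A\times J\to\mathcal E_N,\qquad(A,y)\mapsto(A\oplus y\twoheadrightarrow y\rightarrowtail N).$$
We show that each comma category $j/(M,h)$ is contractible. Put $K=\ker h$.

An object of $j/(M,h)$ gives an interval $[a,b]$ with $a\le K$, together with a decomposition $b/a=u/a\oplus t/a$. Here $u=b\wedge K$, and $h$ maps $t/a$ isomorphically onto a cosmall $y\le N$. Consequently $a=t\wedge K$ and $b=t\vee u$, and the pair $(t,u)$ lies in
$$P=\{(t,u): t\le M\text{ cosmall},\ \ t\wedge K\le u\le K\}.$$
Conversely, each $(t,u)\in P$ determines such an object up to unique isomorphism, by Lemma 2.1 and the modular identity $(t\vee u)\wedge K=u$.

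Write $a=t\wedge K$ and $a'=t'\wedge K$. There is at most one morphism from the object $(t',u')$ to the object $(t,u)$, because $j$ is faithful and $Q\mathcal C/M$ is a preorder. A morphism replaces $u/a$ by a subquotient and $t/a$ by a subobject $t''/a$. So one exists exactly when $[a',u']\subseteq[a,u]$ and $t'=a'\vee t''$ for some $t''\in[a,t]$. Equivalently,
$$a\le a',\qquad u'\le u,\qquad t'\le t\vee a'.\tag{4.2}$$
(Given (4.2), take $t''=t\wedge t'$.) Thus $j/(M,h)$ is equivalent to the poset $P$, where $(t',u')\le(t,u)$ means (4.2).

The poset $P$ is the directed union, over cosmall $m\le M$, of the subposets $P_m=\{(t,u):t\ge m\}$. On $P_m$ put
$$r(t,u)=(m\vee a,\,u),\qquad a=t\wedge K.$$
By modularity, $(m\vee a)\wedge K=(m\wedge K)\vee a=a$. From (4.2) it now follows that $r$ is an order-preserving self-map of $P_m$ and that
$$(t,u)\ \ge\ r(t,u)\ \le\ (m,K).$$
So each $P_m$ is contractible, and hence so is $P$.

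Therefore $j$ is a homotopy equivalence, and so is $\tau_N=j(-,N)$. The functor $k_N:\mathcal E_N\to Q\mathcal A$, $(M,h)\mapsto\ker h$, satisfies $k_N\tau_N\cong\mathrm{id}$, so it too is a homotopy equivalence. Finally, $k_{N'}g_*\tau_N$ is the functor $A\mapsto A\oplus\ker g$, which receives a natural transformation from the identity. Hence $g_*$ is a homotopy equivalence.

**Step 3. The category $\mathcal I_V$ is contractible.**

For cosmall $V'\le V$, let $\mathcal T_{V'}$ be the category of triples $(M,K,f)$, where $K\le M$ is small and $f:V'\to M/K$ is an $\mathcal A$-isomorphism. A morphism to $(M_1,K_1,f_1)$ is a map $g:M\to M_1$ with $g(K)\le K_1$ and $\bar gf=f_1$. Let $\mathcal T$ be the filtered colimit of these categories under restriction to smaller $V'$.

Each $f$ represents an isomorphism $V\cong sM$, so there is a functor $\rho:\mathcal T\to\mathcal I_V$. It is cofibred, with pushforward $(K,f)\mapsto(g(K),\bar gf)$. Its fibre over $(M,\phi)$ is the poset of representatives $(K,f)$ of $\phi$, taken up to shrinking the domain of $f$ and ordered by enlarging $K$. By (4.1), this poset is nonempty and directed. So $\rho$ is a homotopy equivalence.

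On $\mathcal T_{V'}$, the natural zigzag $M\to M/K\leftarrow V'$ in $\mathcal I_V$ makes $\rho$ null-homotopic. Every map from a sphere to $B\mathcal T$ factors, up to homotopy, through some $B\mathcal T_{V'}$. Hence every map from a sphere to the nonempty space $B\mathcal I_V$ is null-homotopic.

**Step 4. The functor $\sigma_V:Q\mathcal A\to\mathcal F_V$, $A\mapsto A\oplus V$, is a homotopy equivalence.**

Let $\mathcal H\to\mathcal I_V$ be the cofibred category associated with the functor $(N,\phi)\mapsto\mathcal E_N$. By Steps 2 and 3 and Quillen's Theorem B, the fibre inclusion $\mathcal E_V\to\mathcal H$ is a homotopy equivalence. Define
$$\pi:\mathcal H\to\mathcal F_V,\qquad(N,\phi,h:M\to N)\mapsto(M,(sh)^{-1}\phi).$$
The composite $Q\mathcal A\xrightarrow{\tau_V}\mathcal E_V\to\mathcal H\xrightarrow{\pi}\mathcal F_V$ is $\sigma_V$. So it suffices to show that $\pi$ is a homotopy equivalence.

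A morphism $(M'\xrightarrow{h'}N')\to(M\xrightarrow hN)$ of $\mathcal H$ consists of a map $g:N'\to N$ in $\mathcal I_V$ and a Q-morphism $M'\to M$. The latter is given by an epimorphism $p:b\to M'$ with $b\le M$, and we require $h|_b=gh'p$.

Let $\mathcal H'$ be the full subcategory on which $h$ is epic. If $h'$ is epic, then $g$ factors uniquely through $\operatorname{im}h$. So replacing $N$ by $\operatorname{im}h$ is right adjoint to the inclusion $\mathcal H'\to\mathcal H$, and this inclusion is a homotopy equivalence.

Passing to $K=\ker h$ identifies $\mathcal H'$, up to equivalence, with the category of pairs $(M,K)$, where $M\in\mathcal F_V$ and $K\le M$ is small. A morphism $(M',K')\to(M,K)$ is a morphism of $\mathcal F_V$ with $p^{-1}(K')\le K$. The subobject $p^{-1}(K')$ is always small, so this category is cofibred over $\mathcal F_V$. Each fibre has the initial object $K=0$. Hence $\pi$ is a homotopy equivalence.

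**Step 5. Conclusion.**

Let $i_V,q_V:0\to V$ be the morphisms of $Q(\mathcal C/\mathcal A)$ with intervals $[0,0]$ and $[V,V]$. The inclusion $A\rightarrowtail A\oplus V$ gives a natural transformation from the inclusion $Q\mathcal A\to0\backslash Qs$ to $i_V^*\sigma_V$. The projection $A\oplus V\twoheadrightarrow A$ gives one to $q_V^*\sigma_V$. By Steps 1 and 4, both $i_V^*$ and $q_V^*$ are homotopy equivalences.

If $u:V'\to V$ comes from a monomorphism, then $ui_{V'}=i_V$. If it comes from an epimorphism, then $uq_{V'}=q_V$. Every Q-morphism is a composite of these two kinds, so every $u^*$ is a homotopy equivalence.

By Quillen's Theorem B and Step 1,
$$BQ\mathcal A\to BQ\mathcal C\to BQ(\mathcal C/\mathcal A)$$
is a fibre sequence. The spaces are connected, the functors are symmetric monoidal, and the composite lands in the contractible groupoid of zero objects. So the associated spectra form a fibre sequence. ∎

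### 4.3. Proof of the Corollary

By Proposition 2.2 and Theorem B, it suffices to identify the double category $\mathcal C\backslash\mathcal A$ of [CZ, 8.1] with the double category of $\mathcal C/\mathcal A$. The latter is a CGW-category, by the same verification as for exact categories in [CZ, §3].

An m-morphism $X\to Y$ of $\mathcal C\backslash\mathcal A$ is represented in $\mathcal C$ by a zigzag
$$X\twoheadrightarrow X/K\leftarrowtail I\twoheadleftarrow Y'\rightarrowtail Y$$
whose first three arrows are $\mathcal A$-isomorphisms. This is the same as a small $K\le X$, a subobject $Y'\le Y$, and an $\mathcal A$-isomorphism $Y'\to X/K$, whose image is $I$.

The equivalence relation of [CZ] says that two such data agree after passing to a common larger small $K$ and a common cosmall subobject of the two objects $Y'$. By Proposition 4.1, an equivalence class is therefore a subobject of $sY$ together with an isomorphism from it to $sX$. This is precisely a monomorphism $sX\to sY$. Composition in [CZ] is defined by squares that commute in $\mathcal C$, so it agrees with composition in $\mathcal C/\mathcal A$. The e-morphisms are treated dually.

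The distinguished squares of $\mathcal C\backslash\mathcal A$ are generated by the images of bicartesian squares and by commutative squares with two parallel isomorphisms. All of these are bicartesian. Conversely, a bicartesian square of monomorphisms and epimorphisms in $\mathcal C/\mathcal A$ is determined up to isomorphism by a chain $\alpha\le\beta$ in some $\operatorname{Sub}sY$. Such a chain lifts to $\operatorname{Sub}Y$. ∎

## 5. Comparison with assemblers

Recall from [Z] that an *assembler* is a small site with three properties: all morphisms are monic, an initial object is covered by the empty family, and finite disjoint covers have common refinements. Let $\mathcal W$ be its category of finite tuples of noninitial objects, with morphisms given by finite disjoint covers. The K-theory of the assembler is the spectrum of $\mathcal W$, viewed as a symmetric monoidal category under concatenation.

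In this section $\mathcal C$ is distributive and has direct sums.

### 5.1. The assembler

Let $\mathbb B(X)$ be the Boolean envelope of $\operatorname{Sub}X$; we treat its elements as sets. Call $d\in\mathbb B(X)$ *locally closed* if $d=b\setminus a$ for some subobjects $a\le b$.

The intervals with a given difference $d$ are closed under componentwise meets. If $[a,b]$ and $[a',b']$ are two of them, with $a\le a'$ and $b\le b'$, then $b\wedge a'=a$ and $b\vee a'=b'$. So $b/a\to b'/a'$ is an isomorphism. These isomorphisms form a cofiltered system, whose limit we call $X_d$. (This is an instance of Grandis's coherence of subquotients in distributive categories [Gr].)

We have $\mathbb B(X_d)=\{e\in\mathbb B(X):e\le d\}$. Such an $e$ is locally closed in $X_d$ exactly when it is locally closed in $X$. In that case $(X_d)_e=X_e$ canonically, because the transition map above carries $[x,y]\subseteq[a,b]$ to $[x\vee a',y\vee a']$ and induces the transition map for $e$.

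Define $\operatorname{Asm}(\mathcal C)$ to have the objects of $\mathcal C$. A morphism $Y\to X$, called an *immersion*, is a locally closed $d\in\mathbb B(X)$ together with an isomorphism $Y\cong X_d$. The slice over $X$ is equivalent to the poset of locally closed elements. So all morphisms are monic, and pullbacks are intersections. A sieve covers $X$ if finitely many of its members have images with union $X$. This is an assembler, and its finite disjoint covers are the partitions into locally closed pieces.

A *stratification* of $X$ is the unordered partition $\{c_i\setminus c_{i-1}\}$ given by a chain $0=c_0<\dots<c_n=X$. Stratifications have two basic properties.

* **(S1)** Any finitely many elements of $\mathbb B(X)$ are unions of strata of a single stratification. To see this, take a maximal chain in a finite bounded sublattice whose Boolean envelope contains them.
* **(S2)** A stratification restricts to a stratification of each locally closed piece. Stratifying each stratum of a stratification gives a stratification.

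By (S1), stratifications form a directed set under refinement. It also follows that our topology is generated by the covers $\{x,\,X\setminus x\}$ with $x\in\operatorname{Sub}X$. So for varieties we obtain the assembler used in [Z] and [CZ].

A *piecewise isomorphism* from $e\in\mathbb B(X)$ to $e'\in\mathbb B(X')$ is given by finite partitions of $e$ and $e'$ into locally closed pieces, matched by isomorphisms. Two such data are identified if they have a common refinement. Let $\mathcal G$ be the groupoid of objects of $\mathcal C$ and piecewise isomorphisms.

Let $\mathcal C^b$ have the same objects. Its morphisms $X\to X'$ are the piecewise isomorphisms from an element of $\mathbb B(X)$ to an element of $\mathbb B(X')$, composed like partial bijections.

Every $e\in\mathbb B(X)$ is piecewise isomorphic to an object, namely the direct sum of the pieces of a partition of $e$. Hence $\mathcal C^b$ is Puppe-exact, with subobject lattices $\mathbb B(X)$. Kernels and cokernels are the complements of domains and images. It has direct sums, since piecewise isomorphisms on disjoint pieces glue uniquely.

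There is an exact functor $\beta:\mathcal C\to\mathcal C^b$, which sends $f:X\to X'$ to the induced isomorphism from $X\setminus\ker f$ to $\operatorname{im}f$. Theorem C follows from the next two propositions.

### 5.2. The comparison

**Proposition 5.1.** *There is an equivalence of spectra $K(\operatorname{Asm}(\mathcal C))\simeq K(\mathcal C^b)$.*

*Proof.* This part is standard; compare [KLMMS] and [ELY]. Direct sum gives a symmetric monoidal functor $\mathcal W\to\mathcal G$. Its comma category over any object is nonempty. Any two objects of the comma category have a common refinement. Two parallel morphisms in it induce the same piecewise isomorphism, so they agree after a refinement. The comma category is thus cofiltered, and $\mathcal W\to\mathcal G$ is a homotopy equivalence.

In $\mathcal C^b$, a flag is determined up to unique isomorphism by its successive quotients. So $iS_n\mathcal C^b\simeq\mathcal G^n$, and the simplicial symmetric monoidal groupoid $iS_\bullet\mathcal C^b$ is the bar construction on $\mathcal G$. The spectrum of its realization is therefore the suspension of the spectrum of $\mathcal G$. Finally, the edgewise subdivision equivalence $|iS_\bullet\mathcal C^b|\simeq BQ\mathcal C^b$ ([W, §1.9], [CZ, 7.8]) is natural in exact functors and compatible with products. Hence it respects $\oplus$. ∎

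**Proposition 5.2.** *The functor $Q\beta$ is a homotopy equivalence.*

*Proof.* Fix $Y$. We show that $\mathcal Z=Q\beta/Y$ is contractible. An object of $\mathcal Z$ consists of elements $a\le b$ of $\mathbb B(Y)$, an object $X$, and a piecewise isomorphism $\phi$ from $b\setminus a$ to $X$. A morphism $(a',b',X',\phi')\to(a,b,X,\phi)$ is a Q-morphism $X'\cong y/x$ into $X$ such that
$$[a',b']\subseteq[a,b],\qquad x=\phi(a'\setminus a),\qquad y=\phi(b'\setminus a),$$
and such that $\phi'$ is the restriction of $\phi$.

For a stratification $\pi$ of $Y$, define a category $\mathcal Z_\pi$ in the same way, with the following changes.

* The elements $a$ and $b$ must be unions of strata.
* In place of $\phi$, we are given immersions $\phi_P:Y_P\to X$ for the strata $P\le b\setminus a$, whose images form a stratification of $X$.
* Morphisms must be compatible with these immersions.

By (S2), restriction gives a functor $\mathcal Z_\pi\to\mathcal Z_{\pi'}$ whenever $\pi'$ refines $\pi$.

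*We claim that $\mathcal Z=\operatorname{colim}_\pi\mathcal Z_\pi$.* Given an object of $\mathcal Z$, use (S1) to choose $\pi$ so that $a$ and $b$ are unions of strata and $\phi$ is represented by immersions of strata. The images partition $X$. Refine this partition to a stratification of $X$, and pull it back to each $Y_P$. By (S2), this gives a stratification $\pi'$ of $Y$, and our object comes from $\mathcal Z_{\pi'}$. Moreover, any equality of piecewise isomorphisms holds on the strata of some refinement. So morphisms, and equalities between objects, also appear at some stage. This proves the claim.

It remains to show that each $\mathcal Z_\pi$ is contractible. Let $\mathcal Z_\pi^0$ be the full subcategory on which every stratum of $X$ is a subobject. For such an object, the $\phi_P$ identify $X$ with $\bigoplus_{P\le b\setminus a}Y_P$. By the existence and uniqueness of direct sums, the functor to $\operatorname{Int}(2^\pi)$ that records $[a,b]$ is an equivalence of categories. That poset has a greatest element, so $\mathcal Z_\pi^0$ is contractible.

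Now take $z=(a,b,X,(\phi_P))\in\mathcal Z_\pi$. Let $D$ be the finite lattice of those subobjects of $X$ that are unions of strata. The comma category $\mathcal Z_\pi^0/z$ is equivalent to
$$F=\{[x,y]\in\operatorname{Int}D:\ x\vee d\in D\text{ for every stratum }d\le y\setminus x\}.$$
This set contains $[0,0]$ and is closed under subintervals.

Since the strata form a stratification, $D$ contains a chain $(c_i)$ from $0$ to $X$ that adds one stratum at a time. If $x$ covers $y$ in $D$, the chain $y\vee(x\wedge c_i)$ shows that $x\setminus y$ is a single stratum. So the lower covers of $x$ are $x\setminus d_1,\dots,x\setminus d_r$ for certain strata $d_i$. Then $x\setminus x_*=\bigvee_i d_i$, and
$$x_*\vee d_i=x\wedge\bigwedge_{l\ne i}(x\setminus d_l)\in D.$$
Hence $[x_*,x]\in F$, and $F$ is contractible by Lemma 3.1. By Quillen's Theorem A, $\mathcal Z_\pi^0\to\mathcal Z_\pi$ is a homotopy equivalence. ∎

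## 6. Proof of Theorem D

Call $T$ *linear* if there is a morphism $\delta:T\to T\oplus T$ with $p_1\delta=p_2\delta=1$, where the $p_i$ are the projections. Let $\mathcal L$ be the full subcategory of linear objects.

**Lemma 6.1.** *If $T$ is linear, the map $\operatorname{Hom}(T,X\oplus Y)\to\operatorname{Hom}(T,X)\times\operatorname{Hom}(T,Y)$ is bijective. So is $\operatorname{Hom}(X\oplus Y,T)\to\operatorname{Hom}(X,T)\times\operatorname{Hom}(Y,T)$.*

*Proof.* The first map is surjective, since $(f\oplus g)\delta$ has components $f$ and $g$.

Now let $h:T\to X\oplus Y$ have components $f$ and $g$. Put $\theta=(h\oplus1)\delta:T\to X\oplus Y\oplus T$. Then
$$p_3\theta=1,\qquad p_{12}\theta=h,\qquad p_{13}\theta=(f\oplus1)\delta,\qquad p_{23}\theta=(g\oplus1)\delta.$$
The image $\Theta$ of $\theta$ is a complement to $X\oplus Y$. It determines $\theta$, as the inverse of $p_3|_\Theta$, and so it determines $h$. It is contained in
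$$\Theta'=p_{13}^{-1}(\operatorname{im}p_{13}\theta)\wedge p_{23}^{-1}(\operatorname{im}p_{23}\theta),$$
which depends only on $f$ and $g$.

The image of $p_{13}\theta$ meets $X$ in $0$, so the first term meets $X\oplus Y$ in $Y$. Likewise, the second term meets $X\oplus Y$ in $X$. Thus $\Theta'\wedge(X\oplus Y)=0$, and modularity gives $\Theta'=\Theta$. So $h$ is determined by $f$ and $g$.

This argument uses only that $\oplus$ is an exact symmetric monoidal structure with unit $0$, which is a self-dual condition. So the second claim follows once we find $\nabla:T\oplus T\to T$ with $\nabla i_1=\nabla i_2=1$. Let $q$ be the cokernel of $\delta$. Since $\operatorname{im}\delta$ is a complement to each summand, $qi_1$ and $qi_2$ are invertible. Take
$$\nabla=(qi_1)^{-1}\,q\,\big(1\oplus(qi_2)^{-1}qi_1\big).\qquad∎$$

*The category $\mathcal L$ is abelian.* It is clearly closed under $\oplus$. If $T$ is linear and $A\le T$, then
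$$\delta(A)\le(A\oplus T)\wedge(T\oplus A)=A\oplus A.$$
So $\delta$ restricts to $A$ and descends to $T/A$. Thus $\mathcal L$ is closed under subobjects and quotients, and is Puppe-exact. By Lemma 6.1 it has binary products and coproducts. These properties are Freyd's axioms for an abelian category [F].

The objects having a finite filtration with linear quotients form the Serre subcategory $\overline{\mathcal L}$ generated by $\mathcal L$. By Theorem A, $K(\mathcal L)\simeq K(\overline{\mathcal L})$.

*The quotient $\mathcal C/\overline{\mathcal L}$ is distributive.* For $x,y,z\in\operatorname{Sub}X$, put
$$a=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x),\qquad b=(x\vee y)\wedge(y\vee z)\wedge(z\vee x).$$
Let $x'=(x\wedge b)\vee a$, and define $y'$ and $z'$ similarly. By Dedekind's computation in modular lattices [Bi], these three elements have pairwise meets $a$ and pairwise joins $b$.

Hence $b/a=x'/a\oplus y'/a$, and $T=z'/a$ projects isomorphically onto both summands. So $T$ is linear, and so is $b/a\cong T\oplus T$. It follows that $sa=sb$ in $\mathcal C/\overline{\mathcal L}$. Since $\operatorname{Sub}X\to\operatorname{Sub}sX$ is surjective, the identity $a=b$ holds for every triple in $\operatorname{Sub}sX$. This is the median law, which is equivalent to distributivity [Bi].

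Theorems B and C now give the fibre sequence. ∎

## 7. Examples

**Example 7.1 (a new case of dévissage).** Over an algebraically closed field, let $\mathcal C$ be the category of varieties of dimension at most $d$. Let $\mathcal A$ consist of the finite disjoint unions of those that embed as locally closed subsets of $\mathbb A^{d+1}$. Every irreducible variety is birational to a hypersurface, so Theorem A gives $K(\mathcal A)\simeq K(\mathcal C)$.

Already for $d=1$, neither [CZ, 6.2] nor its dual applies. The projective line shows that $\mathcal A$ is not closed under gluing along open subsets. The union of the three coordinate axes in $\mathbb A^3$ shows that it is not closed under gluing along closed subsets.

Condition 1 of Theorem A cannot be omitted. Among finite sets with partial bijections, the sets of size at most one have $BQ\mathcal A\simeq S^1$. So $K_1(\mathcal A)=0$, whereas $K_1$ of finite sets is $\mathbb Z/2$.

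**Example 7.2 (localization fails for pre-ACGW-categories).** Order $\Gamma=\mathbb Z^2$ lexicographically. Let $\mathcal C$ have as objects the intervals $(0,\gamma]\subseteq\Gamma$ with $\gamma\ge0$. A morphism is a translation of a final segment $(\alpha,\gamma]$ of the source onto an initial segment $(0,\gamma-\alpha]$ of the target. The empty translation is the zero morphism.

This category is Puppe-exact, and $\operatorname{Sub}(0,\gamma]$ is the chain $[0,\gamma]$. Its double category is pre-ACGW. Indeed, Axiom (A) holds using $\gamma+\gamma'$, Axiom (S) is trivial for chains, and the other axioms hold in every Puppe-exact category.

The category $Q\mathcal C$ is the twisted arrow category of the commutative monoid $\Gamma_{\ge0}$. So $BQ\mathcal C\simeq B\Gamma$ is a torus, and $K_1(\mathcal C)=0$. The finite intervals form a Serre subcategory $\mathcal A$, with $K_0(\mathcal A)=\mathbb Z$.

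In $\mathcal C/\mathcal A$, subobject lattices are finite chains, and every composition factor is isomorphic to the object $S$ with $\gamma=(1,0)$. By (4.1), $\operatorname{Aut}S=\mathbb Z$, consisting of the translations by $0\times\mathbb Z$. Theorem A gives
$$BQ(\mathcal C/\mathcal A)\simeq BQ\{0,S\}\simeq\Sigma(B\mathbb Z_+)\simeq S^1\vee S^2.$$
For the middle equivalence, note that there are two Q-morphisms $0\to S$, both fixed by $\operatorname{Aut}S$. So $BQ\{0,S\}$ is the cone of the fold map $B\mathbb Z\sqcup B\mathbb Z\to B\mathbb Z$.

Thus $K_1(\mathcal C/\mathcal A)=\pi_2(S^1\vee S^2)$ has infinite rank, and $K_1(\mathcal C)\to K_1(\mathcal C/\mathcal A)\to K_0(\mathcal A)$ cannot be exact.

**Example 7.3 (the sequence in Theorem D need not split).** Let $R$ be a discrete valuation ring with uniformizer $t$ and fraction field $F$. Consider finitely generated $R$-modules $M$ equipped with a decomposition of $M\otimes F$ as a direct sum of lines. Morphisms are the linear maps that kill some of these lines and carry the others onto distinct lines of the target's decomposition.

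This is a Puppe-exact category with direct sums, and it is neither abelian nor distributive. Its linear objects are the torsion modules. The map $K_0(\mathcal L)=\mathbb Z\to K_0(\mathcal C)$ is zero, since $[R/t]=[R]-[tR]=0$.
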